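\documentclass[11pt]{article}
\usepackage[top=27mm, bottom=27mm, left=22mm, right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ma}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An elementary proof of the sharp asymptotic bounds\\ for uniform union-free hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $U_t(n,r)$ be the largest size of a family of $r$-subsets of an $n$-set in which every subfamily of at most $t$ sets is determined by its union. Liu, Shangguan, and Zhang recently found the asymptotics of $U_t(n,r)$ for almost all $t,r\ge3$, using the theory of conflict-free hypergraph matchings. We give a short proof of their theorem that needs only first and second moments and the Erd\H{o}s--Ko--Rado theorem. No matching or packing theorem is assumed. The same proof settles one of the infinite families that they left open: $U_{t+1}(n,t+2)=(1+o(1))\frac{n^2}{t(t+1)}$.
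\end{abstract}

\section{Introduction}

\noindent For many Tur\'an-type problems on $r$-uniform hypergraphs ($r$-graphs), the extremal number has order $n^\alpha$ with $\alpha<r$. Its leading constant, the {\it degenerate Tur\'an density}, is usually hard to find even when $\alpha$ is known. This paper concerns a problem for which the constant has recently been determined.

An $r$-graph is {\it $t$-union-free} if no two different subfamilies, each with at most $t$ edges, have the same union. We write $U_t(n,r)$ for the largest size of such an $r$-graph on $n$ vertices. The notion arose in coding theory \cite{KS} and, independently, in extremal set theory \cite{Erdos77}. For $t=2$, Frankl and F\"uredi \cite{FF84,FF86} found the order of magnitude for every $r$ and the leading constant for $r=3,4$.

For larger $t$, the natural comparison is with {\it $t$-cover-free} $r$-graphs \cite{KS,EFF}, in which no edge lies in the union of at most $t$ other edges. Every $(t+1)$-union-free $r$-graph is $t$-cover-free, since adding a covered edge to a family does not change its union. Let $m(r,k,\lambda)$ be the largest size of a $k$-graph on $r$ vertices without $\lambda+1$ pairwise disjoint edges; its value is the subject of the Erd\H{o}s Matching Conjecture \cite{Erdos65}. For integers $t,k\ge2$ and $0\le a\le t-1$, put
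\begin{equation}\label{eq:Q}
r=tk-a\qquad\text{and}\qquad Q=\binom{r}{k}-m(r,k,t-a-1).
\end{equation}
Note that $r>k$, and that $Q\ge1$ because $r=(t-a)k+a(k-1)$. Frankl and F\"uredi \cite{FF87} proved that the largest $t$-cover-free $r$-graph on $n$ vertices has $(1+o(1))\binom nk/Q$ edges. In the other direction, F\"uredi and Ruszink\'o \cite{FR} showed that $U_r(n,r)\ge n^{2-o(1)}$ for $r\ge4$, and Shangguan and Tamo \cite{ST} showed that $U_{t+1}(n,r)=\Omega(n^{r/t})$.

Liu, Shangguan, and Zhang \cite[Theorem 1.1]{LSZ} then proved that $U_{t+1}(n,r)=(1+o(1))\binom nk/Q$ whenever $(t+1,r)$ lies outside the set
\begin{equation}\label{eq:exceptions}
\{(3,2s-1),\ (s+1,s+1),\ (s+1,s+2):s\ge2\}\cup\{(4,7)\}.
\end{equation}
Their proof rests on the conflict-free matching theorem of Delcourt and Postle \cite{DP} and of Glock, Joos, Kim, K\"uhn, and Lichev \cite{GJKKL}. We give an elementary proof of the following slightly stronger statement.

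\begin{theorem}\label{thm:main}
Let $t,k\ge2$ and $0\le a\le t-1$ be integers, and define $r$ and $Q$ by \eqref{eq:Q}. If $2r\ge(t+2)k$, then
$$\lim_{n\to\infty}\frac{U_{t+1}(n,r)}{n^k}=\frac1{k!}\cdot\frac1Q.$$
\end{theorem}

To compare the two statements, observe that
\begin{equation}\label{eq:delta}
\delta:=2r-(t+2)k=(t-2)(k-2)+2(t-2-a).
\end{equation}
Thus $\delta<0$ exactly when $a=t-1$ and $(t-2)(k-2)\le1$, that is, when $(t+1,r)$ is $(3,2k-1)$, $(t+1,t+1)$, or $(4,7)$. All of these pairs belong to \eqref{eq:exceptions}, so Theorem~\ref{thm:main} contains the theorem of \cite{LSZ} in full. Taking $k=2$ and $a=t-2$ also removes one family from \eqref{eq:exceptions}.

\begin{corollary}
For every $t\ge2$, we have $\lim_{n\to\infty}U_{t+1}(n,t+2)/n^2=\frac1{t(t+1)}$.
\end{corollary}

\noindent The case $t=2$ already follows from \cite[Section 4]{LSZ}. The cases $t\ge3$ appear to be new.

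\paragraph{Idea of the proof.} As in \cite{LSZ}, the lower bound comes from a near-optimal packing that is both induced and locally sparse. Our starting point is that local sparsity costs nothing. A nibble with a bounded number of rounds looks at only $O(n^k)$ random copies, and on average these contain only $O(n^{k-1})$ forbidden configurations, which can be deleted at the end. The nibble itself is analyzed by one short induction, which also takes care of inducedness. This replaces the conflict-free matching theorem, the verification of its hypotheses, and the concentration inequalities. A single vertex count then reduces union-freeness to excluding one configuration of three edges, and no sporadic parameters need separate treatment.

Several ingredients are borrowed. The nibble is due to R\"odl \cite{Rodl} (see also \cite{FRodl,PS}), and the induction on joint survival probabilities follows the covering theorem of Ford, Green, Konyagin, Maynard, and Tao \cite[Theorem 3]{FGKMT}. Glock, K\"uhn, Lo, and Osthus \cite[Section 7]{GKLO} obtained locally sparse partial Steiner systems by random sampling, combining the local lemma with Pippenger's theorem. The upper bound, and the idea of packing the complement of an extremal $k$-graph, go back to \cite{FF87}. From \cite{LSZ} we take the statement of the packing lemma, the red--blue coloring, the idea of counting the vertices of two families with equal unions, and the device of placing a fixed $r$-graph on a packing of its shadow. Our fixed $r$-graph differs from theirs. It is a cone, like some of the cover-free families in \cite{EFF}, and this is what gives the new cases.

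\paragraph{Organization.} Section~\ref{sec:prelim} contains the definitions and a deletion lemma. Section~\ref{sec:packing} constructs the packings, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} discusses the remaining parameters.

\section{Preliminaries}\label{sec:prelim}

\noindent We write $[n]=\{1,\ldots,n\}$ and identify a hypergraph with its set of edges. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed. The only extremal result that we quote in the proof is the Erd\H{o}s--Ko--Rado theorem \cite{EKR}: $m(r,k,1)=\binom{r-1}{k-1}$ for $r\ge2k$.

\paragraph{Locally sparse hypergraphs.} The {\it overlap} of finite sets $X_1,\ldots,X_\ell$ is
$$|X_1|+\cdots+|X_\ell|-|X_1\cup\cdots\cup X_\ell|.$$
A vertex lying in $d\ge1$ of the sets contributes $d-1$, so shrinking the sets cannot increase their overlap. For $e\ge2$, a hypergraph is {\it $(k,e)$-sparse} if, for every $2\le\ell\le e$, any $\ell$ distinct edges have overlap at most $(\ell-1)k$. In particular, any two edges share at most $k$ vertices.

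The next lemma is the deletion argument of Brown, Erd\H{o}s, and S\'os \cite{BES}.

\begin{lemma}\label{lem:deletion}
Fix $v>k\ge1$ and $e\ge2$, and draw $M=O(n^k)$ independent uniformly random $v$-subsets of $[n]$. One can discard an expected number of $O(n^{k-1})$ draws so that the remaining ones are distinct and form a $(k,e)$-sparse $v$-graph.
\end{lemma}

\begin{proof}
Let $2\le\ell\le e$. If $\ell$ given draws have overlap more than $(\ell-1)k$, then they lie in a common set of $w=\ell v-(\ell-1)k-1$ vertices. This has probability at most $\binom nw\binom wv^\ell/\binom nv^\ell=O(n^{-(\ell-1)k-1})$. As there are $O(n^{\ell k})$ choices of $\ell$ draws, the expected number of such bad choices is $O(n^{k-1})$. Discard one draw from each. Two equal draws have overlap $v>k$, so no repetition remains.
\end{proof}

\paragraph{Hypergraph packings.} Let $\ma J$ be a $k$-graph on $[v]$, possibly with isolated vertices. A {\it copy} of $\ma J$ is an injection $[v]\to[n]$. Its {\it vertex set} is the image of $[v]$, its {\it edges} are the images of the edges of $\ma J$, and its {\it non-edges} are the other $k$-subsets of its vertex set.

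\begin{definition}
A family of copies of $\ma J$ is an {\it induced packing} if no edge of one copy is contained in the vertex set of another. It is {\it $(k,e)$-sparse} if the vertex sets of the copies are distinct and form a $(k,e)$-sparse $v$-graph.
\end{definition}

\section{Locally sparse induced hypergraph packings}\label{sec:packing}

\noindent The following is essentially \cite[Lemma 3.1]{LSZ}. We prove it from scratch.

\begin{lemma}\label{lem:packing}
Fix $v>k\ge2$, $e\ge2$, $\ep\in(0,1)$, and a $k$-graph $\ma J$ on $[v]$ with at least one edge. For all large $n$, there is a $(k,e)$-sparse induced packing with at least $(1-\ep)\binom nk/|\ma J|$ copies of $\ma J$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:packing}}

\noindent Write $N=\binom nk$, $b=|\ma J|$, and $c=\binom vk-b$. Let $\gamma>0$ be a small constant, to be chosen at the end, and put
$$\mu=-\ln(1-\gamma),\qquad\theta_j=(1-\gamma)^j,\qquad z_j=\theta_j^{\,b-1}\gamma^c,\qquad M_j=\left\lceil\frac{\mu N}{bz_j}\right\rceil.$$
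Fix a positive integer $T$, independent of $n$, with $\theta_{T+1}\le\gamma$.

Color the $k$-subsets of $[n]$ independently, red with probability $\gamma$ and blue otherwise. At any moment, call a copy of $\ma J$ {\it available} if its edges are blue and its non-edges are red. In round $j=1,\ldots,T$, draw $M_j$ copies independently and uniformly from the set of {\it all} copies. A draw is {\it successful} if it is available at the start of its round. At the end of the round, recolor the edges of all successful draws black.

\begin{claim}\label{claim:product}
Fix $1\le j\le T+1$ and $s,u\ge0$. Let $\ma S,\ma R\subseteq\binom{[n]}k$ be disjoint, with $|\ma S|=s$ and $|\ma R|=u$. Let $E_j$ be the event that, after $j-1$ rounds, all members of $\ma S$ are blue and all members of $\ma R$ are red. Then $\Pr[E_j]=\theta_j^s\gamma^u+o(1)$, uniformly in $\ma S$ and $\ma R$.
\end{claim}

\begin{proof}
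We use induction on $j$, for all $s$ and $u$ at once. The cases $j=1$ and $s=0$ are immediate. Assume the claim for some $j\le T$, and let $s\ge1$. Let $W$ be the union of the members of $\ma S\cup\ma R$, and let $\ma C$ be the set of copies that have an edge in $\ma S$.

A uniformly random copy has a given $k$-set as an edge with probability $b/N$, and it has more than $k$ vertices in $W$ with probability $O(n^{-k-1})=o(1/N)$. Hence it belongs to $\ma C$ with probability $p=(sb+o(1))/N$, and all but a $o(1)$ fraction of the copies in $\ma C$ meet $W$ exactly in a member of $\ma S$.

Let $Z$ be the fraction of $\ma C$ that is available at the start of round $j$. For $h\in\{1,2\}$, choose $h$ members of $\ma C$ independently and uniformly. With probability $1-o(1)$, each of them meets $W$ exactly in a member of $\ma S$ and, by the symmetry of the vertices outside $W$, no two of them share a vertex outside $W$. For such a choice, asking that they all be available adds to $E_j$ exactly $h(b-1)$ new blue sets and $hc$ new red sets, all distinct. The induction hypothesis therefore gives
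$$\E[Z^h\mid E_j]=\frac{\theta_j^{\,s+h(b-1)}\gamma^{u+hc}+o(1)}{\theta_j^s\gamma^u+o(1)}=z_j^h+o(1)\qquad(h=1,2).$$
By Chebyshev's inequality, $Z\to z_j$ in probability, conditionally on $E_j$.

Given $E_j$ and the coloring at the start of round $j$, the event $E_{j+1}$ occurs exactly when no draw of this round is an available member of $\ma C$. This has probability $(1-pZ)^{M_j}\in[0,1]$. Since $p\to0$ and $pz_jM_j\to s\mu$, we obtain
$$\Pr[E_{j+1}\mid E_j]=\E\big[(1-pZ)^{M_j}\mid E_j\big]\to\exp(-s\mu)=(1-\gamma)^s.$$
As $E_{j+1}\subseteq E_j$, this completes the induction.
\end{proof}

Let $X$ be the number of successful draws and $B$ the final number of black sets. Put
$$\rho=\gamma(\theta_1+\cdots+\theta_T)=\theta_1-\theta_{T+1}\in[1-2\gamma,1].$$
By Claim~\ref{claim:product}, a given $k$-set ends up black with probability $\rho+o(1)$, and a draw in round $j$ is successful with probability $\theta_jz_j+o(1)$. Hence
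$$\E B=(\rho+o(1))N\qquad\text{and}\qquad\E X=\Big(\frac{\mu\rho}{\gamma b}+o(1)\Big)N.$$

List the successful draws in any order, and keep those that share no edge with an earlier draw in the list. Suppose that $Y$ are kept. They are edge-disjoint, their edges are black, and their non-edges are red, so they form an induced packing. Each kept draw contributes $b$ new black sets, and each other draw in the list contributes at most $b-1$. Thus $B\le Y+(b-1)X$, and
$$\E Y\ge\rho\Big(1-\frac{b-1}{b}\cdot\frac\mu\gamma\Big)N-o(N).$$
As $\gamma\to0$, both $\rho$ and $\mu/\gamma$ tend to $1$. So we may fix $\gamma$ such that $\E Y\ge(1-\ep/2)N/b$ for large $n$.

Finally, the vertex sets of all $M_1+\cdots+M_T=O(n^k)$ draws, successful or not, are independent uniformly random $v$-sets. By Lemma~\ref{lem:deletion}, we can make the packing $(k,e)$-sparse at an expected loss of $O(n^{k-1})=o(N)$ copies. For large $n$, some outcome leaves at least $(1-\ep)N/b$ copies.\qed

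\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent In this section, $t,k,a,r,Q$ are as in Theorem~\ref{thm:main}, so that $\delta\ge0$ in \eqref{eq:delta}. We fix $\ep\in(0,1)$, take $n$ large, and use the word {\it sparse} for $(k,2t+2)$-sparse.

\subsection{The upper bound}

\noindent For completeness, we include the argument of \cite{FF87}. Let $\ma H\subseteq\binom{[n]}r$ be $(t+1)$-union-free, and hence $t$-cover-free. A subset of an edge is an {\it own} subset if it lies in no other edge. At most $\binom n{k-1}$ edges have an own $(k-1)$-subset. Let $E$ be an edge that has none. If $E$ contained $t-a$ pairwise disjoint $k$-sets that are not own, we could split its remaining vertices into $a$ sets of size $k-1$ and so cover $E$ by at most $t$ other edges. Therefore $E$ has at least $Q$ own $k$-subsets, and
$$|\ma H|\le\binom nk\Big/Q+\binom n{k-1}.$$

\subsection{A criterion for union-freeness}

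\begin{lemma}\label{lem:criterion}
Let $\ma H$ be a sparse $t$-cover-free $r$-graph. If $\ma H$ is not $(t+1)$-union-free, then $\delta=0$ and there are distinct edges $A,B,C\in\ma H$ with $|A\cap B|=k$ and $|C\cap(A\triangle B)|\ge k$.
\end{lemma}

\begin{proof}
Let $\ma A\ne\ma B$ be families of at most $t+1$ edges with the same union $W$, where $\ma A\not\subseteq\ma B$. An edge of $\ma A\setminus\ma B$ is covered by $\ma B$, so $|\ma B|=t+1$. It follows that $\ma B\not\subseteq\ma A$, and in the same way $|\ma A|=t+1$. Put $d=|\ma A\setminus\ma B|=|\ma B\setminus\ma A|\ge1$. Applying sparsity to the $t+1+d$ edges of $\ma A\cup\ma B$ gives
\begin{equation}\label{eq:count}
|W|\ge(t+1+d)r-(t+d)k=(t+1)r+\delta+(d-2)(r-k).
\end{equation}

Suppose that $d\ge2$. Since $|W|\le(t+1)r$, inequality \eqref{eq:count} forces $d=2$ and $|W|=(t+1)r$, so the edges of $\ma B$ are pairwise disjoint. An edge of $\ma B\setminus\ma A$ then avoids all edges of $\ma A\cap\ma B$, and is covered by the two edges of $\ma A\setminus\ma B$. This is impossible because $t\ge2$.

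Hence $\ma A\setminus\ma B=\{A\}$ and $\ma B\setminus\ma A=\{B\}$, and the $t$ edges of $\ma A\cap\ma B$ cover $A\triangle B$. Together with \eqref{eq:count}, this gives
$$tr+k+\delta\le|W|\le tr+|A\cap B|\le tr+k.$$
So $\delta=0$ and $|A\cap B|=k$. Now $|A\triangle B|=2(r-k)=tk$, and one of the $t$ edges of $\ma A\cap\ma B$ contains at least $k$ of these vertices.
\end{proof}

\subsection{The lower bound, $a\ne t-2$}

\noindent Let $\ma G$ be a largest $k$-graph on $[r]$ without $t-a$ pairwise disjoint edges, and let $\ma J=\binom{[r]}k\setminus\ma G$, so that $|\ma J|=Q$. Apply Lemma~\ref{lem:packing} with $v=r$ and $e=2t+2$. The vertex sets of the copies form a sparse $r$-graph $\ma H$ with at least $(1-\ep)\binom nk/Q$ edges.

Suppose that some $E\in\ma H$ is covered by at most $t$ other edges. Split $E$ into $t$ possibly empty parts, each contained in another edge. Every part has size at most $k$ and $|E|=tk-a$, so at least $t-a$ parts have size exactly $k$. As the packing is induced, these parts are non-edges of the copy on $E$. They correspond to $t-a$ pairwise disjoint edges of $\ma G$, a contradiction. Thus $\ma H$ is $t$-cover-free.

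If $a\le t-3$, then $\delta>0$ by \eqref{eq:delta}. If $a=t-1$, then $\ma J$ is complete, so no two edges of $\ma H$ share $k$ vertices. In both cases $\ma H$ is $(t+1)$-union-free by Lemma~\ref{lem:criterion}.

\subsection{The lower bound, $a=t-2$}

\noindent Here $r=t(k-1)+2\ge2k$, and the Erd\H{o}s--Ko--Rado theorem gives $Q=\binom{r-1}k$.

Apply Lemma~\ref{lem:deletion} to $\lceil2q^{k-1}/\ep\rceil$ random $(r-1)$-subsets of $[q]$, with $k-1$ in place of $k$. For a large fixed $q$, we obtain a $(k-1,2t+2)$-sparse $(r-1)$-graph $\ma L$ on $[q]$ with at least $q^{k-1}/\ep$ edges. Form the cone
$$\ma F=\{L\cup\{q+1\}:L\in\ma L\},$$
and call $q+1$ its {\it apex}. The apex adds $\ell-1$ to the overlap of any $\ell$ edges, so $\ma F$ is sparse. Let $\ma J$ be the $k$-shadow of $\ma F$, that is, the family of $k$-sets contained in an edge of $\ma F$. At most $q^{k-1}$ of these sets contain the apex, so
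$$|\ma J|\le Q|\ma F|+q^{k-1}\le(Q+\ep)|\ma F|.$$

Apply Lemma~\ref{lem:packing} to $\ma J$ with $v=q+1$ and $e=2t+2$. The $i$th injection of the packing maps $\ma F$ to a cone $\ma F_i$ with vertex set $V_i$. Let $\ma H=\bigcup_i\ma F_i$. Since the packing is induced,
\begin{equation}\label{eq:induced}
|E\cap V_j|\le k-1\qquad\text{whenever }E\in\ma F_i\text{ and }j\ne i.
\end{equation}
In particular, different cones have no common edge, and $|\ma H|\ge(1-\ep)\binom nk/(Q+\ep)$. We check three properties.

\begin{itemize}
\item[(i)] {\it $\ma H$ is sparse.} Take $\ell\le2t+2$ edges and group them by cone, into $s$ nonempty groups of sizes $\ell_1,\ldots,\ell_s$. Their overlap is the sum of the overlaps within the groups, plus the overlap of the $s$ unions of the groups. These unions lie in different sets $V_i$. Since $\ma F$ and the packing are sparse, the total is at most $\sum_{i=1}^s(\ell_i-1)k+(s-1)k=(\ell-1)k$.

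\item[(ii)] {\it $\ma H$ is $t$-cover-free.} Removing the apex from an edge leaves $t(k-1)+1$ vertices. Every other edge contains at most $k-1$ of them. For an edge of the same cone this follows from the choice of $\ma L$, and for an edge of another cone it follows from \eqref{eq:induced}.

\item[(iii)] {\it There are no edges $A,B,C$ as in Lemma~\ref{lem:criterion}.} By \eqref{eq:induced}, three such edges would belong to one cone. Its apex lies in $C\cap(A\cup B)$ but not in $A\triangle B$. Their overlap would then be $|A\cap B|+|C\cap(A\cup B)|\ge2k+1$, contrary to (i).
\end{itemize}

By Lemma~\ref{lem:criterion}, $\ma H$ is $(t+1)$-union-free. Since $\ep$ is arbitrary, the lower bounds in both cases match the upper bound, and Theorem~\ref{thm:main} is proved.\qed

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{The case $U_4(n,7)$.} Here $\delta=-1$, so Theorem~\ref{thm:main} does not apply. The same formula nevertheless holds, if one is willing to quote a deep result. By \cite[Theorem 1.3]{DP} (see also \cite{GJKKL}), there is a $7$-graph on $[n]$ with $(1-o(1))\binom n3/35$ edges in which any $\ell$ edges, $2\le\ell\le8$, span at least $4\ell+4$ vertices. Two of its edges share at most two vertices, so it is $3$-cover-free. In the proof of Lemma~\ref{lem:criterion} with $t=3$, inequality \eqref{eq:count} becomes $|W|\ge20+4d$. The case $d\ge2$ is excluded as before, and $d=1$ would give $24\le|W|\le21+2$. The upper bound in Section~\ref{sec:proof} does not use $\delta\ge0$, so $U_4(n,7)=(1+o(1))n^3/210$.

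\paragraph{The remaining cases.} Of the list \eqref{eq:exceptions}, only $U_3(n,2k-1)$ and $U_r(n,r)$ are left, and our argument does not determine them. Kong, Shangguan, and Wang \cite{KSW} recently extended the bound $U_r(n,r)\ge n^{2-o(1)}$ to $r=3$. F\"uredi and Ruszink\'o \cite{FR} conjectured that $U_r(n,r)=o(n^2)$.

\paragraph{Cancellative hypergraphs.} Lemma~\ref{lem:packing} is also the packing result behind the sharp bound for cancellative hypergraphs in \cite{LSZ2}. That bound therefore does not require conflict-free matchings either.

{\small
\begin{thebibliography}{99}

\bibitem{BES} W. G. Brown, P. Erd\H{o}s, and V. T. S\'os. Some extremal problems on $r$-graphs. In {\it New Directions in the Theory of Graphs}, pages 53--63. Academic Press, 1973.

\bibitem{DP} M. Delcourt and L. Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981, 2022.

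\bibitem{Erdos65} P. Erd\H{o}s. A problem on independent $r$-tuples. {\it Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.

\bibitem{Erdos77} P. Erd\H{o}s. Problems and results in combinatorial analysis. In {\it Proceedings of the Eighth Southeastern Conference on Combinatorics, Graph Theory and Computing}, pages 3--12, 1977.

\bibitem{EFF} P. Erd\H{o}s, P. Frankl, and Z. F\"uredi. Families of finite sets in which no set is covered by the union of $r$ others. {\it Israel J. Math.}, 51:79--89, 1985.

\bibitem{EKR} P. Erd\H{o}s, C. Ko, and R. Rado. Intersection theorems for systems of finite sets. {\it Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{FGKMT} K. Ford, B. Green, S. Konyagin, J. Maynard, and T. Tao. Long gaps between primes. {\it J. Amer. Math. Soc.}, 31:65--105, 2018.

\bibitem{FF84} P. Frankl and Z. F\"uredi. A new extremal property of Steiner triple-systems. {\it Discrete Math.}, 48:205--212, 1984.

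\bibitem{FF86} P. Frankl and Z. F\"uredi. Union-free families of sets and equations over fields. {\it J. Number Theory}, 23:210--218, 1986.

\bibitem{FF87} P. Frankl and Z. F\"uredi. Colored packing of sets. {\it Ann. Discrete Math.}, 34:165--177, 1987.

\bibitem{FRodl} P. Frankl and V. R\"odl. Near perfect coverings in graphs and hypergraphs. {\it European J. Combin.}, 6:317--326, 1985.

\bibitem{FR} Z. F\"uredi and M. Ruszink\'o. Uniform hypergraphs containing no grids. {\it Adv. Math.}, 240:302--324, 2013.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn, and L. Lichev. Conflict-free hypergraph matchings. {\it J. Lond. Math. Soc.}, 109, 2024. arXiv:2205.05564.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus. On a conjecture of Erd\H{o}s on locally sparse Steiner triple systems. {\it Combinatorica}, 40:363--403, 2020.

\bibitem{KS} W. H. Kautz and R. C. Singleton. Nonrandom binary superimposed codes. {\it IEEE Trans. Inform. Theory}, 10:363--377, 1964.

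\bibitem{KSW} X. Kong, C. Shangguan, and X. Wang. A near-quadratic lower bound for the Brown--Erd\H{o}s--S\'os $(9,6)$-problem. arXiv:2611.05261, 2026.

\bibitem{LSZ} M. Liu, C. Shangguan, and C. Zhang. Sharp asymptotic bounds for uniform union-free hypergraphs. arXiv:2605.11949, 2026.

\bibitem{LSZ2} M. Liu, C. Shangguan, and C. Zhang. Extremal problems for cancellative and locally thin hypergraphs. arXiv:2609.08858, 2026.

\bibitem{PS} N. Pippenger and J. Spencer. Asymptotic behavior of the chromatic index for hypergraphs. {\it J. Combin. Theory Ser. A}, 51:24--42, 1989.

\bibitem{Rodl} V. R\"odl. On a packing and covering problem. {\it European J. Combin.}, 6:69--78, 1985.

\bibitem{ST} C. Shangguan and I. Tamo. New Tur\'an exponents for two extremal hypergraph problems. {\it SIAM J. Discrete Math.}, 34:2338--2345, 2020.

\end{thebibliography}}

\end{document}
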